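\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\HH}{\mathbb H^2}
\DeclareMathOperator{\spn}{spn}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Area}{Area}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Characterizing slopes for torus knots\\ via plane hyperbolic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ni and Zhang proved that the torus knot $T_{r,s}$ is determined by its
$\frac pq$--surgery whenever $\frac pq>\frac{30(r^2-1)(s^2-1)}{67}$. We give a
proof which does not divide knots into hyperbolic, satellite and torus knots, and
which uses neither hyperbolic $3$--manifolds nor laminations. Beyond the standard
properties of knots with L-space surgeries, the main tools are classical surgery
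formulas and the fact that a hyperbolic triangle has area less than $\pi$.
\end{abstract}

\section{Introduction}

Kronheimer, Mrowka, Ozsv\'ath and Szab\'o \cite{KMOSz} confirmed Gordon's
conjecture that the unknot can be recognized from any one of its nontrivial Dehn
surgeries, and Ozsv\'ath and Szab\'o \cite{OSz3141} extended this to the trefoil
and the figure--$8$ knot. In general, one says that $\frac pq$ is a
{\it characterizing slope} for a knot $K_0\subset S^3$ if
$S^3_{p/q}(K)\cong S^3_{p/q}(K_0)$ forces $K=K_0$, where $\cong$ denotes
orientation preserving homeomorphism. A torus knot can have nontrivial slopes
which are not characterizing: for instance
$S^3_{21}(T_{5,4})\cong S^3_{21}(T_{11,2})$. Ni and Zhang \cite{NZ}, who gave this
example, showed that it does not happen for large slopes. The purpose of this
paper is to give a simpler proof of their theorem.

\begin{thm}[Ni--Zhang]\label{thm:Main}
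Let $r>s>1$ be relatively prime integers. Every rational number
$\frac pq>\frac{30(r^2-1)(s^2-1)}{67}$ is a characterizing slope for $T_{r,s}$.
\end{thm}

The proof in \cite{NZ} bounds the genus of a knot $K$ with the same surgery as
$T_{r,s}$, and then applies Thurston's geometrization of knot complements.
Hyperbolic knots are excluded by the 6--Theorem \cite{Agol,Lack}, Agol's bound on
the length of the longitude, and the computer-assisted cusp area estimate of Cao
and Meyerhoff \cite{CM}. Satellite knots require Gabai's theorem on surgery in
solid tori \cite{Gabai} and a further case analysis of the companion. McCoy
\cite{McCoy} lowered the bound to $\frac{43}4(rs-r-s)$ by adding an argument with
sharp $4$--manifolds, and Ni \cite{NiExc} lowered it to $2(r-1)(s-1)+4$ by
combining McCoy's work with essential laminations. Both keep the division into
cases.

We do not improve these bounds, but we dispense with the division into cases and
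with all the tools just listed. The idea is as follows. The surgered manifold is
Seifert fibred, so (leaving the trefoil aside) its fundamental group acts on the
hyperbolic plane as a triangle group. Reidemeister torsion shows that $K$ has the
same genus $g$ as $T_{r,s}$ and that the two dual knots are homologous. This forces
the dual knot of $K$ to fix a point of the plane, and the fibre surface of $K$ to
have area at least $(4g-3)\pi$. The fibre can be cut into $4g-2$ triangles, each of
area less than $\pi$, so all of them have positive area. They fit together into a
metric which the monodromy preserves, and therefore $K$ is a torus knot.

The deep input is Theorem~\ref{thm:LSpace}, on knots with L-space surgeries. It is
quoted in \cite{NZ} as well, although its fibredness statement, which is essential
here and in \cite{NiExc}, is not needed for their proof of Theorem~\ref{thm:Main}.
We also borrow several ideas. Lemma~\ref{lem:Rough} and its proof, which we
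include, are due to Ni and Zhang \cite[Proposition~2.1]{NZ}. The span of the
torsion was introduced as a genus bound by Turaev \cite{TuraevFn}; see \cite{NiWu}
for its Heegaard Floer counterpart. The equality of genera was first proved, by
another method, in \cite{McCoy}. Section~\ref{sect:Action} uses the argument for
the Milnor--Wood inequality, in the geometric form given by Mathews
\cite{Mathews}. Section~\ref{sect:Fibre} is a version with a cone point of an
argument of Calegari \cite[proof of Theorem~A]{Calegari} for cusped fibres, and is
in the spirit of Goldman's theorem on maximal representations \cite{Goldman}.

The following notation is fixed for the whole paper. We write $T=T_{r,s}$ and
$g=g(T)=\frac{(r-1)(s-1)}2$. The relatively prime integers $p,q>0$ satisfy the
inequality in Theorem~\ref{thm:Main}, and $K$ is a knot with
$S^3_{p/q}(K)\cong S^3_{p/q}(T)$. We identify these two oriented manifolds and call
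them $Y$. For $J\in\{K,T\}$, let $\Delta_J$ be the symmetric Alexander polynomial
with $\Delta_J(1)=1$. An orientation of $J$ determines a meridian $\mu_J$ and a
longitude $\lambda_J$. The core $\gamma_J$ of the surgery solid torus generates
$H_1(Y)\cong\mathbb Z/p\mathbb Z$, and we orient it so that
\begin{equation}\label{eq:Core}
\mu_J=\gamma_J^{\,q},\qquad \lambda_J=\gamma_J^{-p}\qquad\text{in }\pi_1(Y).
\end{equation}
Reversing $J$ inverts all three elements.

In Section~\ref{sect:Genus} we determine the genus of $K$ and the homology class of
$\gamma_K$. In Section~\ref{sect:Action} we study the action of $\gamma_K$ on the
hyperbolic plane. In Section~\ref{sect:Fibre} we build the invariant metric on the
fibre, and Section~\ref{sect:Finish} completes the proof.

\section{The genus of $K$}\label{sect:Genus}

\subsection{A first bound}

A rational homology sphere $M$ is an {\it L-space} when $\widehat{HF}(M)$ has rank
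$|H_1(M)|$, as is the case for lens spaces. We need no Heegaard Floer homology
other than the following theorem of Ozsv\'ath and Szab\'o
\cite{OSzGenus,OSzLens,OSzRatSurg}, Ghiggini \cite{Gh} and Ni \cite{NiFibred}.

\begin{thm}\label{thm:LSpace}
Suppose that surgery on a knot $J\subset S^3$ with some positive rational slope is
an L-space. Then so is every surgery with larger slope. Moreover $J$ is fibred, the
top term of $\Delta_J(t)$ is $t^{g(J)}$, and the nonzero coefficients of $\Delta_J$
are alternately $1$ and $-1$.
\end{thm}

The $(rs-1)$--surgery on $T$ is a lens space \cite{Moser}, and $\frac pq>rs$ because
$(r^2-1)(s^2-1)\ge4rs$. So $Y$ is an L-space, and Theorem~\ref{thm:LSpace} applies
to both $T$ and $K$.

\begin{lem}\label{lem:Rough}
We have $\Delta_K''(1)=\frac{(r^2-1)(s^2-1)}{12}$ and
$$1\le 2g(K)-1\le\frac{(r^2-1)(s^2-1)}{24}<\frac p{10q}.$$
\end{lem}
\begin{proof}
Suitably normalized, the Casson--Walker invariant of $S^3_{p/q}(J)$ exceeds that of
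the $\frac pq$--surgery on the unknot by $\frac q{2p}\Delta_J''(1)$ \cite{Walker}.
Hence $\Delta''_K(1)=\Delta''_T(1)=\frac{(r^2-1)(s^2-1)}{12}$, and in particular $K$
is nontrivial. If $g(K)=n_1>n_2>\cdots$ are the positive exponents in $\Delta_K$,
then
$$\tfrac12\Delta_K''(1)=n_1^2-n_2^2+n_3^2-\cdots\ge n_1^2-(n_1-1)^2=2g(K)-1.$$
The last inequality of the lemma holds since $\frac{30}{67}>\frac{10}{24}$.
\end{proof}

This lemma will suffice for the trefoil, so {\it until Section~\ref{sect:Finish} we
assume $T\ne T_{3,2}$}. Then $g\ge2$ and $(r+1)(s+1)\ge18$. As
$rs=4g+2-(r-2)(s-2)\le4g+2$, we get
\begin{equation}\label{eq:Large}
\frac pq>\frac{30\cdot18}{67}\cdot2g>16g>3rs.
\end{equation}

\subsection{Reidemeister torsion}

Write $H=H_1(Y)$ multiplicatively, and let
$\Lambda=\mathbb Q[H]/(\sum_{w\in H}w)$. The {\it span} $\spn(\xi)$ of
$\xi\in\Lambda$ is the largest of its $p$ coefficients minus the smallest. It is
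well defined, and is unchanged when $\xi$ is multiplied by an element of $\pm H$.
If $t$ generates $H$, then $1-t$ is invertible in $\Lambda$, with inverse
$-\sum_{k=0}^{p-1}\frac kpt^k$.

The (maximal abelian) Reidemeister torsion $\tau\in\Lambda$ is a topological
invariant of $Y$, defined up to a factor in $\pm H$. By the classical surgery
formula (see \cite{TuraevBook}), for $J\in\{K,T\}$ we have, up to such a factor,
\begin{equation}\label{eq:Torsion}
\tau=\frac{\Delta_J(x_J^q)}{(1-x_J^q)(1-x_J)},\qquad
\text{where }x_J=[\gamma_J]\in H.
\end{equation}
Put $D_J(t)=t^{g(J)}\Delta_J(t)$. Since the coefficients alternate,
$D_J(t)=1-(1-t)\sum_{k\in G}t^k$ for a set $G$ of positive integers whose largest
element is $2g(J)-1<p$. Taking $t=x_J^q$ gives
$$\frac{D_J(t)}{1-t}=-\sum_{k=0}^{p-1}\frac kp\,t^k-\sum_{k\in G}t^k,$$
and therefore
\begin{equation}\label{eq:Span}
\spn\big((1-x_J)\tau\big)=1+\frac{2g(J)-1}p.
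\end{equation}

\begin{prop}\label{prop:Genus}
The knot $K$ has genus $g$, and can be oriented so that $x_K=x_T$.
\end{prop}
\begin{proof}
Put $x=x_T$, and orient $K$ so that $x_K=x^a$ with $1\le a\le\frac p2$. By
(\ref{eq:Span}) it is enough to prove $a=1$. The self-linking number of $x_J$ in
$\mathbb Q/\mathbb Z$ has order $p$ and depends only on $\frac pq$, so
$a^2\equiv1\pmod p$.

Take $\tau=D_T(x^q)(1-x^q)^{-1}(1-x)^{-1}$, and write
$\beta=(1-x^a)\tau=\sum_{i\in\mathbb Z/p\mathbb Z}\beta_ix^i$. By (\ref{eq:Span})
and Lemma~\ref{lem:Rough},
\begin{equation}\label{eq:Small}
\spn(\beta)<1+\frac1{10q}.
\end{equation}
The element $(1-x^q)\beta$ is represented by the polynomial
$$\sum_ic_ix^i=D_T(x^q)(1+x+\cdots+x^{a-1}),$$
whose degree is $2gq+a-1<p$ and whose coefficients add up to $a$. Since the numbers
$\beta_i-\beta_{i-q}$ add up to $0$, it follows that
\begin{equation}\label{eq:Step}
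\beta_i-\beta_{i-q}=c_i-\frac ap\qquad\text{for }0\le i<p.
\end{equation}

Suppose $a>q$, and put $N=\lceil\frac aq\rceil\ge2$. The $2g+N$ coefficients
$c_0,c_q,\dots,c_{(2g+N-1)q}$ are those of $D_T(t)(1+t+\cdots+t^{N-1})$, so their
sum is $N$. Adding the corresponding equations (\ref{eq:Step}), and using $a\le Nq$
and (\ref{eq:Large}), we obtain
$$\spn(\beta)\ge N-(2g+N)\frac ap>N\Big(\frac78-\frac ap\Big)\ge\frac98.$$
The last step uses $\frac ap\le\frac12$ if $N\ge3$, and
$\frac ap\le\frac{2q}p<\frac1{16}$ if $N=2$. This contradicts (\ref{eq:Small}).

So $a\le q$. Then every coefficient of $D_T$ occurs among the $c_i$, so some $c_i$
is $-1$, and $\spn(\beta)\ge1+\frac ap$ by (\ref{eq:Step}). Now (\ref{eq:Small})
gives $a^2\le aq<p$. As $a^2\equiv1\pmod p$, we conclude that $a=1$.
\end{proof}

We give $K$ this orientation from now on.

\section{The action on the hyperbolic plane}\label{sect:Action}

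Let $\widetilde G$ be the universal cover of $\mathrm{Isom}^+(\HH)$. For $P\in\HH$,
let $R_P(t)$, $t\in\mathbb R$, be the one-parameter subgroup of $\widetilde G$
covering the counterclockwise rotations about $P$ through angle $2\pi t$. The
element $z=R_P(1)$ is independent of $P$ and generates the centre.

Given $o\in\HH$ and $\xi\in\widetilde G$, the derivative of $\xi$ at $o$ differs by
a rotation from parallel transport along the geodesic from $o$ to $\xi o$. The
{\it twist} $\Tw_o(\xi)\in\mathbb R$ is the angle of this rotation divided by
$2\pi$, chosen continuously in $\xi$ with $\Tw_o(1)=0$. Thus
$\Tw_o(z\xi)=\Tw_o(\xi)+1$, and $\Tw_o(\xi)$ is an integer if $\xi$ is hyperbolic
and $o$ is on its axis. The Gauss--Bonnet theorem gives
\begin{equation}\label{eq:GB}
\Tw_o(\xi)+\Tw_o(\eta)-\Tw_o(\xi\eta)=\frac1{2\pi}\Area(o,\xi o,\xi\eta o),
\end{equation}
where $\Area\in(-\pi,\pi)$ is the signed area of a geodesic triangle. This is the
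addition lemma of \cite[Section~3]{Mathews}.

Put
$$m=2g-1=rs-r-s,\qquad n=p-qrs.$$
By (\ref{eq:Large}), $n>2rs$.

\begin{lem}\label{lem:Action}
There are an action of $\pi_1(Y)$ on $\HH$ by orientation preserving isometries, an
element $h\in\pi_1(Y)$ which acts trivially, and functions
$f_o\colon\pi_1(Y)\to\mathbb R$ for $o\in\HH$, with the following properties.
\begin{enumerate}
\item[(a)] Each $w\in\pi_1(Y)$ either acts hyperbolically, or fixes a point and
satisfies $w^k\in\langle h\rangle$ for some $1\le k\le n$.
\item[(b)] $f_o(w)+f_o(w')-f_o(ww')=\frac1{2\pi}\Area(o,wo,ww'o)$ for all $w,w'$.
\item[(c)] $pf_o(h)=mn-rs$.
\item[(d)] If $w$ is homologous to $\gamma_T$ and acts hyperbolically with $o$ on
its axis, then $L=pf_o(w)$ is an integer, and $p$ divides $1+q(m+L)$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose integers $i,j$ with $is+jr=1$. Recall \cite[Chapter~3]{BZ} that
$\pi_1(S^3-T)=\langle u,v\mid u^r=v^s\rangle$, with $\mu_T=u^iv^j$ and
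$\lambda_T=h\mu_T^{-rs}$, where $h=u^r$ is central. So $\pi_1(Y)$ is obtained by
killing $\mu_T^p\lambda_T^q=\mu_T^nh^q$.

Let $ABC$ be a clockwise hyperbolic triangle with angles
$\frac\pi r,\frac\pi s,\frac\pi n$. Then
\begin{equation}\label{eq:Triangle}
R_A(-\tfrac1r)\,R_B(-\tfrac1s)\,R_C(-\tfrac1n)=z^{-1}.
\end{equation}
Indeed, for any clockwise triangle the analogous product of rotations through twice
the angles is a power of $z$, as one sees by writing each rotation as a product of
reflections in two sides. Shrinking the triangle to a point, so that the angle sum
tends to $\pi$, identifies the power.

Define $\rho\colon\pi_1(S^3-T)\to\widetilde G$ by $\rho(u)=R_A(\frac mr)$ and
$\rho(v)=R_B(\frac ms)$, so that $\rho(h)=z^m$. The numbers $\frac{im+1}r$ and
$\frac{jm+1}s$ are integers with sum $1$. Hence by (\ref{eq:Triangle})
$$\rho(\mu_T)=z\,R_A(-\tfrac1r)\,R_B(-\tfrac1s)=R_C(\tfrac1n),\qquad
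\rho(\mu_T^nh^q)=z^{1+qm}.$$
So $\rho$ induces an action of $\pi_1(Y)$ on $\HH$. In terms of $U=u^i$ and
$V=v^j$,
$$\pi_1(Y)/\langle h\rangle=\langle U,V\mid U^r=V^s=(UV)^n=1\rangle,$$
and this group acts in the standard way as the triangle group of $ABC$. Its elements
are hyperbolic or have order dividing $r$, $s$ or $n$. This proves (a).

Let $e\colon\pi_1(S^3-T)\to\mathbb Z$ be the homomorphism with $e(\mu_T)=1$, and set
$$f_o(w)=\Tw_o(\rho(w))-\frac{1+qm}p\,e(w).$$
Multiplying $w$ by a conjugate of $\mu_T^nh^q$ adds $1+qm$ to the twist and $p$ to
$e(w)$, so $f_o$ descends to $\pi_1(Y)$. Property (b) follows from (\ref{eq:GB}).
Since $e(h)=rs$, we have $pf_o(h)=pm-(1+qm)rs=mn-rs$, which is (c). In the situation
of (d) the twist is an integer, so $L$ is an integer congruent to $-(1+qm)e(w)$
modulo $p$. Also $qe(w)\equiv1\pmod p$ by (\ref{eq:Core}). Hence
$qL\equiv-(1+qm)\pmod p$.
\end{proof}

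By (b), $f_o(w^{-1})=-f_o(w)$ for all $w$, and $f_o$ is a homomorphism on any
subgroup under which the orbit of $o$ lies in a geodesic.

\begin{prop}\label{prop:Elliptic}
The element $\gamma_K$ fixes a point $o\in\HH$, and
$|f_o(\lambda_K)|\ge2g-\frac32$.
\end{prop}
\begin{proof}
Suppose that $\gamma_K$ acts hyperbolically, and choose $o$ on its axis. By
Proposition~\ref{prop:Genus}, property (d) applies to
$L=pf_o(\gamma_K)=-f_o(\lambda_K)$. Since $g(K)=g$, the longitude $\lambda_K$ is a
product of $g$ commutators. The values of $f_o$ on the $4g$ letters of this word
cancel in pairs, so $4g-1$ applications of (b) give $|L|<\frac{4g-1}2=m+\frac12$. As
$L$ is an integer, $|L|\le m$. Thus $0<1+q(m+L)<4gq<p$, which contradicts (d).

By (a), $\gamma_K$ therefore fixes a point $o$, and $\gamma_K^k=h^c$ for some
integers $c$ and $1\le k\le n$. Here $c\ne0$, because $\gamma_K$ has order $p>n$ in
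homology. Since $f_o$ is a homomorphism on the stabilizer of $o$, (c) gives
\[
|f_o(\lambda_K)|=p\,|f_o(\gamma_K)|=\frac{|c|}k(mn-rs)\ge m-\frac{rs}n
\ge m-\frac12.\qedhere
\]
\end{proof}

\section{An invariant metric on the fibre}\label{sect:Fibre}

\begin{prop}\label{prop:Torus}
The knot $K$ is a torus knot.
\end{prop}
\begin{proof}
Let $o$ be as in Proposition~\ref{prop:Elliptic}, and write $f=f_o$, $\mu=\mu_K$,
$\lambda=\lambda_K$. We pull back the action and the function $f$ to
$\pi_1(S^3-K)$. By (\ref{eq:Core}), $\mu$ and $\lambda$ fix $o$.

Let $F$ be the fibre of $K$, with a base point on $\partial F$. The monodromy $\phi$
is the identity on $\partial F$ and, after replacing it by its inverse if necessary,
acts on $\pi_1(F)$ by $w\mapsto\mu w\mu^{-1}$. Collapsing $\partial F$ to a point
$*$ gives a closed surface $\Sigma$ of genus $g$. By a {\it triangulation} we mean a
system of disjoint proper arcs in $F$ which cuts $F$ into hexagons, and so cuts
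$\Sigma$ into triangles with all their vertices at $*$. There are $4g-2$ triangles.
Up to isotopy, any two triangulations are connected by a sequence of {\it flips},
each of which replaces one diagonal of a quadrilateral by the other \cite{Hatcher}.

We assign a {\it model} in $\HH$ to each triangle $\sigma$ of a triangulation. The
boundary lines of the universal cover of $F$ are the translates $w\ell$,
$w\in\pi_1(F)$, of a line $\ell$ with stabilizer $\langle\lambda\rangle$. Since
$\lambda o=o$, the rule $w\ell\mapsto wo$ is well defined. A lift of the hexagon of
$\sigma$ meets three boundary lines, cyclically ordered by the orientation of $F$.
The model of $\sigma$ is the oriented geodesic triangle, possibly degenerate, on the
three corresponding points. It is well defined up to the action of $\pi_1(F)$. Since
$\mu w\mu^{-1}o=\mu wo$, the isometry $\mu$ carries a model of $\sigma$ to a model
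of $\phi(\sigma)$.

\medskip\noindent{\it Step 1. For a suitable orientation of $F$, all models have
positive area.}

Given a triangulation, shrink to a point an arc of $\partial F$ which contains the
base point and the ends of all the edges. The oriented edges become elements of
$\pi_1(F)$. The sides $w_1,w_2,w_3$ of each triangle satisfy $w_1w_2w_3=1$, except
for one triangle, where $w_1w_2w_3=[\partial F]^{-1}$. In either case $w_1w_2w_3$
fixes $o$, so two applications of (b) give
$$f(w_1)+f(w_2)+f(w_3)-f(w_1w_2w_3)=\frac1{2\pi}\Area(o,w_1o,w_1w_2o).$$
The triangle on the right is the model. When we sum over all triangles, each edge
occurs once in each direction, so the total area of the models is
$2\pi f([\partial F])$. Now $[\partial F]=\lambda^{\pm1}$ according to the
orientation of $F$, and by Proposition~\ref{prop:Elliptic} we can orient $F$ so that
this total is at least $(4g-3)\pi$. Any $4g-3$ of the models have total area less
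than $(4g-3)\pi$, so the remaining one has positive area.

\medskip\noindent{\it Step 2. The monodromy is isotopic to an isometry.}

Fix a triangulation $\mathcal T$. The models of adjacent triangles give their common
edge the same length, so by Step~1 we can glue the models together. This gives a
hyperbolic metric on $\Sigma$ with a cone point at $*$. Call a triangulation
{\it straight} if, after an isotopy of $\Sigma$ fixing $*$, each of its triangles is
a geodesic triangle in this metric, congruent to its model corner by corner. By
construction $\mathcal T$ is straight.

Flips preserve straightness. Indeed, let $P_1P_2P_3$ and $P_1P_3P_4$ be the models of
two adjacent triangles, computed from adjacent lifts. After flipping the common edge,
the models are $P_1P_2P_4$ and $P_2P_3P_4$. All four have positive area by Step~1, so
$P_1P_2P_3P_4$ is a convex quadrilateral, and its diagonal $P_2P_4$ cuts it into the
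two new models.

Hence every triangulation is straight, and in particular so is $\phi(\mathcal T)$.
As $\sigma$ and $\phi(\sigma)$ have congruent models, we can isotope
$\phi\colon\Sigma\to\Sigma$, fixing $*$, so that it is an isometry on each edge and
then on each triangle of $\mathcal T$.

\medskip
The cone metric makes $\Sigma$ a closed Riemann surface of genus $g\ge2$. The
isometry $\phi$ is a conformal automorphism, so it has finite order. Thus $S^3-K$ is
the mapping torus of a periodic homeomorphism of $\Sigma-\{*\}$, and its fundamental
group has nontrivial centre. A nontrivial knot with this property is a torus knot
\cite[Theorem~6.1]{BZ}.
\end{proof}

\section{Completing the proof of Theorem~\ref{thm:Main}}\label{sect:Finish}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
We first check that $K$ is a torus knot of genus $g$. If $T\ne T_{3,2}$, this follows
from Propositions~\ref{prop:Genus} and~\ref{prop:Torus}. If $T=T_{3,2}$, then $K$ is
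a fibred knot with $g(K)=1$ and $\Delta_K''(1)=2$, by Theorem~\ref{thm:LSpace} and
Lemma~\ref{lem:Rough}. A genus one fibred knot is a trefoil or the figure--$8$ knot
\cite[Chapter~5]{BZ}, and the latter has $\Delta''(1)=-2$. So $K$ is a trefoil.

Write $K=T_{r',\pm s'}$ with $r'>s'>1$. Comparing genera and the values of
$\Delta''(1)$, we find
$$(r'-1)(s'-1)=(r-1)(s-1),\qquad(r'+1)(s'+1)=(r+1)(s+1).$$
So $r',s'$ have the same sum and product as $r,s$, and $K=T_{r,\pm s}$. By
\cite{Moser}, the quotient of $\pi_1(S^3_{p/q}(T_{r,\pm s}))$ by its centre is the
$(r,s,p\mp qrs)$ triangle group. These two groups are not isomorphic, since only one
has an element of order $p+qrs$. Hence $K=T_{r,s}$.
\end{proof}

\end{document}
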